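# Modelling fully localized two-dimensional rogue waves through exact solutions free of ocean currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rogue wave on the sea surface should be localized in both space directions and in time. Kundu, Mukherjee and Naskar obtained such a wave for their two-dimensional nonlinear Schrödinger equation by adding an ocean current that is infinite along a line through the crest. The lumps found since for the unforced equation do not disappear. We show that no current is needed. On every plane wave we construct real-analytic solutions that contain a free function and are given by a geometrically convergent series. Their modulus returns to the background in all directions of space-time, at the sharp rate $|t|^{-1/3}$ in time. The height, inclination and duration can be prescribed exactly and independently, and the crest is preceded and followed by a hole.

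## 1. Introduction

Ocean rogue waves (RWs) rise from a moderate sea to more than twice its height, occupy a small patch of the surface, and subside [1]. Their standard model, the Peregrine breather [2] of the nonlinear Schrödinger (NLS) equation, has one space dimension and a fixed height. To describe a two-dimensional (2D) event, Kundu, Mukherjee and Naskar (KMN) [3] proposed the equation

$$iq_t+q_{xy}+2iq\,(qq_x^*-q^*q_x)=0. \tag{1}$$

Its plane waves are

$$q_0=Ae^{i(k_1x+k_2y+\omega t)},\qquad \omega=k_1(4A^2-k_2),\qquad A>0. \tag{2}$$

### 1.1. RW model driven by a current

The model of [3] is the lump

$$q=e^{4iy}\Big[-1+\frac{1-4iy}{f(x,t)+4y^2}\Big],\qquad f=\alpha x^2+\mu t^2+c. \tag{3}$$

The parameters $c,\alpha,\mu$ control its height, inclination and duration. For $\mu\ne0$, however, it solves (1) only after a term $-iU_cq_x$ is added, with the current $U_c=\mu t/(\alpha x)$. This current is infinite on $x=0$ and grows without bound in time.

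The singularity is essential to the ansatz. For any positive $f$ the last two terms of (1) cancel on (3), leaving $f_t=U_cf_x$. A bounded current thus forces $f_t=0$ wherever $f_x=0$, and the crest cannot rise.

### 1.2. Need for an unforced RW model

Qiu, Zhang and He [4] and Wen [5] found rational solutions of (1) by Darboux transformations. The first is a rigidly moving Peregrine profile, and the higher ones correspond to lumps that scatter but do not fade (see [6]). Mukherjee's curved lumps [7] also move rigidly. The forcing used in [8] changes only the phase of the static lump.

The Davey–Stewartson equations have line RWs [9]. They also have spatially bounded RWs on a zero background [10], on dark solitons [11], and among permanent lumps [12]. We know of no earlier solution of (1) that rises from a plane wave in a bounded region and then fades completely.

We obtain such solutions by dressing the plane wave with real continuous spectrum only. The link of (1) with the NLS hierarchy comes from [3,4]. The dressing method is that of [13], and we normalize the background eigenfunction as Bilman and Miller do [14]. Placing no data on the unstable band avoids the persistent oscillations that generic perturbations produce [15]. Physically, the mechanism is a nonlinear form of dispersive focusing [1].

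## 2. Proposed exact solutions

**Main result.** *Take any plane wave (2), any $H>2$, and any $\mathcal S,\mathcal T,\varepsilon>0$. Equation (1) has a real-analytic solution on $\mathbb R^3$ with the following properties.*

*(a) Localization. With $r=|(x,y,t)|$,*
$$|q-e^{i\phi}q_0|\le Cr^{-1/3},$$
*where the real phase $\phi$ depends only on the direction of $(x,y,t)$ and $|\phi|<\varepsilon$. For large $|t|$ and some $c>0$,*
$$c|t|^{-1/3}\le\sup_{x,y}\big||q|-A\big|\le C|t|^{-1/3}.$$

*(b) Height. One has $|q|\le HA$, with equality at $x=y=t=0$ and nowhere else.*

*(c) Inclination and duration.*
$$\sup_x\big|\partial_x|q(x,0,0)|\big|=\mathcal S,\qquad \int_{\mathbb R}\frac{(\sup_{x,y}|q|-2A)_+}{(H-2)A}\,dt=\mathcal T.$$

*(d) Holes. At $t=0$, $q$ vanishes on the $x$ axis on each side of the crest. It also vanishes at the centre of the wave at some time before, and some time after, $t=0$. The centre moves uniformly through the origin and is at rest if $k_1=0$, as in (3).*

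The duration $\mathcal T$ is the time spent above the RW threshold $2A$, weighted by the relative excess height.

### 2.1. The solution formula

Let $h(u)$ be a real, smooth, compactly supported function of any size. Call it *admissible* if its support avoids $0$ and $\pm\sqrt{3/2}$. With the Pauli matrices $\sigma_j$, put

$$B(k)=k\sigma_3+\sigma_1,\qquad \ell(k)=X-2kY-4k^2T.$$

For real $u$, put

$$\lambda=\sqrt{1+u^2},\qquad N=B/\lambda,\qquad \theta=\lambda\ell,\qquad \Sigma=-e^{-2i\theta N}\sigma_2.$$

Since $N^2=I$ and $N$ anticommutes with $\sigma_2$, the matrix $\Sigma$ is Hermitian and traceless, and $\Sigma^2=I$.

Let $\mathcal Cf(k)=\frac1{2\pi i}\int\frac{f(u)}{u-k}du$. Its boundary values $\mathcal C_\pm$ have norm one on $L^2(\mathbb R)$, and $\mathcal C_+-\mathcal C_-=1$. Define

$$w=\Sigma\tanh h,\qquad \mu_0=I,\qquad \mu_{n+1}=\mathcal C_-(\mu_nw),$$

$$Q(X,Y,T)=1+\frac1{\pi i}\sum_{n\ge0}\int(\mu_nw)_{12}\,du. \tag{4}$$

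For any $\beta>0$ the proposed solution is

$$q=q_0Q,\qquad X=\beta(x-k_2t)+\frac{2k_1A^2}{\beta}(y-k_1t),\quad Y=A^2(y-3k_1t),\quad T=\beta A^2t. \tag{5}$$

This linear change of variables is invertible.

Put $\rho=\tanh\|h\|_\infty<1$. For $n\ge1$ the $n$th term of (4) is at most $\pi^{-1}\rho^{n-1}\|h\|_2^2$, so the series converges uniformly on $\mathbb R^3$ for every $h$. For $\|h\|_\infty\le1$ it gives, with an absolute constant $C$,

$$|Q-1-Q^{(1)}|\le C\|h\|_2^2,\qquad Q^{(1)}=\frac1\pi\int h\Big(\cos2\theta-\frac{iu}{\lambda}\sin2\theta\Big)du. \tag{6}$$

### 2.2. Basic properties

Write $J=\operatorname{Im}(Q^*Q_X)$ and $R=|(X,Y,T)|$, and let a prime denote $\partial_u$. The following properties are proved in Sect. 4.

**P1.** $Q$ is real analytic and satisfies

$$iQ_Y=Q_{XX}+2(|Q|^2-1)Q,\qquad iQ_T+Q_{XY}+4JQ=0. \tag{7}$$

If $h$ is even, $Q$ is real on $Y=0$.

**P2.** One has $Q(0,0,0)=1+\frac1\pi\int h$. Along any family $h+s\eta$, $Q$ is analytic in $s$ and

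$$|\partial_sQ|\le\frac1\pi\int|\eta|\,du,\qquad |\partial_sQ_X|\le\frac2\pi\int(|u|+|Q|)\,|\eta|\,du. \tag{8}$$

**P3.** If $h$ is admissible, then

$$|Q-e^{i\phi}|+|\nabla Q|\le CR^{-1/3},\qquad \phi=\frac1\pi\int g\,du,\qquad g=\operatorname{sgn}(\theta')\,\frac{\ln\cosh h}{\lambda}. \tag{9}$$

**P4.** If $h\not\equiv0$ is admissible, then $\sup_{X,Y}\big||Q|-1\big|\ge c|T|^{-1/3}$ for large $|T|$.

Inserting (5) into the left side of (1) gives

$$A^2q_0\Big\{\beta\big[iQ_T+Q_{XY}+4JQ\big]+2k_1\big[-iQ_Y+Q_{XX}+2(|Q|^2-1)Q\big]\Big\}.$$

By P1, therefore, (5) solves the unforced equation exactly.

## 3. Modelling of 2D rogue waves without a current

We now deduce the main result from P1–P4.

### 3.1. The full grown wave

Let $h\ge0$ and $\int h=\pi(H-1)$. Apply (8) to the family $sh$, $0\le s\le1$. This gives $|Q|\le H$, and P2 gives equality at the origin. The formula is a continuous-spectrum analogue of the maximal amplitude of finite-gap NLS solutions [16].

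If $|Q|=H$ at some point, equality in the triangle inequality forces $\partial_sQ=H-1$ there for all $s$. At $s=0$ this derivative is $Q^{(1)}$, so $\cos2\theta=1$ wherever $h>0$. Hence $\theta'$ vanishes on an interval. But

$$\theta'=p/\lambda,\qquad p(u)=-12Tu^3-4Yu^2+(X-8T)u-2Y, \tag{10}$$

so $X=Y=T=0$. This proves (b) for every such $h$.

### 3.2. Localized waves with holes

Put $\Delta=H-2$. Choose a smooth even $f\ge0$ supported in $1\le|\xi|\le1+\delta$, with $\delta\le1/4$ and $\int f=\pi(H-1)$. Let $h_K(u)=K^{-1}f(u/K)$. For $K\ge K_0\ge2$ consider two branches:

$$\text{(I)}\ \ h=h_K,\qquad \text{(II)}\ \ h=(1-\gamma)h_{K_0}+\gamma h_K,\qquad \gamma=\frac{\Delta}{8(H-1)}.$$

They join at $K=K_0$ to form one path. Every $h$ on the path is admissible, even and nonnegative, with $\int h=\pi(H-1)$ and $\|h\|_\infty+\|h\|_2^2\le C/K_0$.

By (10), $\phi$ depends only on direction, and by (9), $|\phi|\le\|h\|_2^2/2\pi$. For large $K_0$, P3 and P4 therefore give (a) along the whole path.

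Define the centre of the wave by $x=-4k_1^2A^2t/\beta^2$, $y=3k_1t$. This is the line $Y=0$, $X=\nu T$, where $\nu=-k_2/A^2$. Consider the four points

$$(X,Y,T)=\pm\frac{\pi}{2K}(1,0,0),\qquad \pm\frac{\pi}{8K^3}(\nu,0,1).$$

On branch I, (6) shows that as $K\to\infty$ the values of $Q$ there tend to $1+\frac1\pi\int f\cos(\pi|\xi|^j)\,d\xi$, with $j=1$ and $j=3$ respectively. These limits approach $-\Delta$ as $\delta\to0$. Fix $\delta$ small and then $K_0$ large, so that the four real values are at most $-\Delta/2$ for all $K\ge K_0$.

On branch II, (8) gives

$$\sup_{\mathbb R^3}\big|Q[h]-Q[h_{K_0}]\big|\le\Delta/4, \tag{11}$$

so $Q$ remains negative at the four points belonging to $K_0$. On both branches $Q$ is real on $Y=0$ and positive at the origin. It therefore vanishes on each of the four segments joining these points to the origin. This proves (d).

### 3.3. Prescribed inclination and duration

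Put

$$\mathcal S_Q=\sup_X|Q_X(X,0,0)|,\qquad \mathcal T_Q=\frac1\Delta\int\Big(\sup_{X,Y}|Q|-2\Big)_+dT.$$

The two quantities in (c) equal $A\beta\mathcal S_Q$ and $\mathcal T_Q/(\beta A^2)$. Since $\beta$ is free, it suffices to show that $\mathcal S_Q\mathcal T_Q$ takes every positive value on the path.

Both factors are continuous along the path by (8). For $\mathcal T_Q$ we also use P3: at a given $h$ we have $|Q|\le3/2$ for large $|T|$, so (8) confines the integrand to a fixed bounded interval for all nearby $h$.

*Branch I.* Integrating (8) along $sh$ gives $\mathcal S_Q\le CK$. To bound the duration, split the integral $Q^{(1)}$ at the level $|\theta'|=\kappa$, where $\kappa=(|T|/K)^{1/4}$.

- Where $|\theta'|\le\kappa$ on the support of $h_K$, we have $|p|\le CK\kappa$. Since $|p'''|=72|T|$, estimate (A1) of the Appendix bounds the measure of this set by $C(K\kappa/|T|)^{1/3}=C/\kappa$. It contributes $O(1/(K\kappa))$.
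- Elsewhere we integrate by parts. The amplitudes $h_K$ and $uh_K/\lambda$ have supremum and total variation $O(1/K)$, so by (A2) the contribution is again $O(1/(K\kappa))$.

Thus $|Q-1|\le C(K^3|T|)^{-1/4}+C/K$. Since $|Q|\le H$, it follows that $\mathcal T_Q\le CK^{-3}$ for large $K$. Hence $\mathcal S_Q\mathcal T_Q\to0$.

*Branch II.* There is a $T_0>0$ such that $Q[h_{K_0}](0,0,T)\ge H-\Delta/4$ for $|T|\le T_0$. By (11), $\mathcal T_Q\ge T_0$ for all $K$.

At the point $(\pi/(2K),0,0)$ we have $\cos2\theta\le0$ on the support of $h_K$. For $K_0$ large, (6) gives there

$$Q\le1+(1-\gamma)(H-1)+C/K_0\le H-\Delta/16.$$

The mean value theorem gives $\mathcal S_Q\ge K\Delta/(8\pi)$. Hence $\mathcal S_Q\mathcal T_Q\to\infty$.

The intermediate value theorem now gives (c), which completes the deduction of the main result.

### 3.4. Other crest profiles

Let $G(x)$ be real, even and continuous, and let it vanish at infinity. By the density of Fourier transforms of integrable functions, $G$ can be approximated uniformly by $\frac2\pi\int_0^\infty f(\xi)\cos\xi x\,d\xi$ with real $f\in C_c^\infty(0,\infty)$.

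Take $h=2\beta|u|\lambda^{-1}f(2\beta\lambda)$. For small $\beta$ this is admissible, and $\|h\|_\infty+\|h\|_2^2=O(\beta)$. On $y=t=0$, $Q^{(1)}$ is exactly the cosine transform above. By (6), fully localized solutions therefore approximate the profile $q/q_0=1+G(x)$ uniformly on the $x$ axis. The choice $G=-1/(\alpha x^2+c)$ is the crest section of (3).

## 4. Origin of the solutions and their far field

### 4.1. Derivation from a Riemann–Hilbert problem

Let $\mu=\sum_n\mu_n$ and

$$M=e^{\mathcal C(\ln\cosh h)}\,[I+\mathcal C(\mu w)].$$

The recursion for $\mu_n$ gives $\|\mu_n\|_2+\|\mu_n'\|_2\le Cn\rho^n$ for $n\ge1$. The same bound holds, with a slightly larger $\rho<1$, for complex $X,Y,T,s$ near given real values. So $M$ is analytic in these parameters, and $M$ and its parameter derivatives are continuous up to the real $k$ axis.

In $k$, the matrix $M$ is analytic off $\operatorname{supp}h$. Since $\mu=I+\mathcal C_-(\mu w)$, it satisfies

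$$M_+=M_-V,\qquad V=e^{h\Sigma},\qquad M=I+M_1/k+\cdots\quad(k\to\infty). \tag{12}$$

As $\det V=1$, Liouville's theorem shows that $\det M=1$ and that (12) has only one solution.

Because $V$ is Hermitian, $M(k)M(k^*)^\dagger$ has no jump and so equals $I$. In particular $M_-VM_-^\dagger=I$. Thus

$$M_\pm=WV^{\pm1/2}\ \text{ with }W\text{ unitary},\qquad \|M(k)\|\le e^{\|h\|_\infty/2}, \tag{13}$$

where the last bound follows from the maximum principle. It is uniform in $X,Y,T$.

Now expand

$$L=MBM^{-1}=k\sigma_3+\sum_{j\ge0}L_jk^{-j},\qquad L_j=\begin{pmatrix}a_j&b_j\\ b_j^*&-a_j\end{pmatrix}.$$

The $L_j$ are Hermitian because $L(k^*)^\dagger=L(k)$. Also $a_0=0$ and $b_0=1-2(M_1)_{12}=Q$.

The matrix $\Psi=Me^{-i\ell B}$ has the jump $e^{-h\sigma_2}$, which is independent of $X,Y,T$. If $\partial$ is the derivative in any of these variables, then $(\partial\Psi)\Psi^{-1}=(\partial M)M^{-1}-i(\partial\ell)L$ is entire. Consequently

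$$(\partial M)M^{-1}=i\,[(\partial\ell)L]_{<0},\qquad \partial L=[(\partial M)M^{-1},L], \tag{14}$$

where the subscript selects the negative powers of $k$. The $k^0$ terms give

$$Q_X=-2ib_1,\qquad Q_Y=4ib_2,\qquad Q_T=8ib_3. \tag{15}$$

The $X$ equation reads $L_X=-i[k\sigma_3+L_0,L]$, and it yields

$$b_{j+1}=\tfrac i2\,\partial_Xb_j+Qa_j.$$

From $L^2=(k^2+1)I$ we get $a_1=(1-|Q|^2)/2$ and $a_2=J/2$. Hence

$$b_2=-\tfrac14Q_{XX}+\tfrac12(1-|Q|^2)Q,\qquad b_3=\tfrac18Q_{XY}+\tfrac12JQ.$$

Together with (15), these are equations (7).

If $h$ is even and $Y=0$, then $\sigma_1V(-u)\sigma_1=V(u)^{-1}$. Uniqueness gives $M(k)=\sigma_1M(-k)\sigma_1$. Since $B$ has the same symmetry, $L_0=\sigma_1L_0\sigma_1$, so $Q$ is real. This proves P1.

### 4.2. Dependence on the spectral function

At the origin $\Sigma=-\sigma_2$, so $M=\exp(-\sigma_2\,\mathcal Ch)$ and $Q=1+\frac1\pi\int h$.

Along $h+s\eta$, the additive jump of $(\partial_sM)M^{-1}$ is $\eta Z$, where

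$$Z=M_-\Sigma M_-^{-1}=W\Sigma W^\dagger$$

has norm one. Therefore

$$(\partial_sM)M^{-1}=\mathcal C(\eta Z)=\sum_{j\ge1}G_jk^{-j},\qquad \|G_j\|\le\frac1{2\pi}\int|u|^{j-1}|\eta|\,du. \tag{16}$$

Expanding $\partial_sL=[(\partial_sM)M^{-1},L]$ gives

$$\partial_sL_0=[G_1,\sigma_3],\qquad \partial_sL_1=[G_2,\sigma_3]+[G_1,L_0].$$

With (15) and $\|L_0\|=|Q|$, these imply (8). This proves P2.

### 4.3. Return to the background

We use the Deift–Zhou factorization [17] with a nonanalytic extension of the kind introduced in [18]. Related real-variable methods appear in [19]. The bound (13) lets us dispense with local models at the stationary points, even when they coalesce.

Let $\Omega=\{u+iv:\ u\in\operatorname{supp}h,\ |v|\le\frac12\}$. Fix a circle $\Gamma$ centred at $0$ with $\Omega$ in its interior. Define

$$D(k)=e^{i\phi\sigma_3/2}\exp[-B(k)\,\mathcal Cg(k)],$$

so that $D(\infty)=I$. We claim that

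$$M=D+O(R^{-1/3})\quad\text{on and outside }\Gamma. \tag{17}$$

Constants depend only on $h$, and we may assume that $R$ is large.

*Removing the stationary points.* Put $\kappa=R^{1/3}$ and $\tilde h=h\,\chi(\theta'/\kappa)$. Here $\chi$ is smooth, takes values in $[0,1]$, vanishes on $[-1,1]$, and equals one outside $[-2,2]$. By (A3), $\|h-\tilde h\|_1\le CR^{-1/3}$.

Replacing $h$ by $\tilde h$ changes $M$ on $\Gamma$ by $O(R^{-1/3})$, by (13) and (16). The same holds for $D$, because $g$ changes by at most $|h-\tilde h|$. It suffices to prove (17) with $M,D,g$ built from $\tilde h$.

*Factorization.* The sign $\varsigma=\operatorname{sgn}\theta'$ is locally constant on $\operatorname{supp}\tilde h$. Put

$$\tau=\tanh\tilde h,\qquad n_\pm=-\tfrac12e^{\pm2i\varsigma\theta}(I\mp\varsigma N)\sigma_2.$$

Then $\Sigma=n_++n_-$, $n_\pm^2=0$ and $n_\mp n_\pm=\frac12(I\pm\varsigma N)$. Multiplying out gives

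$$V=(I+\tau n_-)\,e^{-gB}\,(I+\tau n_+).$$

Choose a smooth $\psi$ supported in $[-\frac12,\frac12]$ with $\psi(0)=1$, and set

$$F(u+iv)=I\mp\psi(v)\,\tau(u)\,e^{-2|v\theta'(u)|}\,n_\pm(u)\qquad(\pm v>0).$$

Since $D_+=D_-e^{-gB}$, the matrix $E=MFD^{-1}$ has no jump. It tends to $I$ at infinity, and $\bar\partial E=M(\bar\partial F)D^{-1}$ is supported in $\Omega$.

*Bound on $D$.* The function $\lambda(k)=\sqrt{1+k^2}$ is analytic and Lipschitz in $|v|\le\frac12$, and is bounded away from zero there. Hence $\lambda\,\mathcal Cg-\mathcal C(\lambda g)$ is bounded by $C\|g\|_1$ in this strip.

The real part of $\mathcal C(\lambda g)$ is $\pm\frac12$ times a Poisson integral, so its modulus is at most $\frac12\|h\|_\infty$. Thus $\operatorname{Re}(\lambda\,\mathcal Cg)$ is bounded. The identity

$$e^{\pm B\,\mathcal Cg}=\cosh(\lambda\,\mathcal Cg)\,I\pm\lambda^{-1}B\sinh(\lambda\,\mathcal Cg)$$

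now bounds $D^{-1}$ on $\Omega$, uniformly in $R$.

*Bound on $\bar\partial F$.* The exponential factor in $F$ is $e^{\pm2i\varsigma(\theta+iv\theta')}$, and $\bar\partial(\theta+iv\theta')=\frac i2v\theta''$. Therefore

$$\|\bar\partial F\|\le C\big(|\tilde h|+|\tilde h'|+|\tilde h\,v\theta''|\big)e^{-2|v\theta'|}.$$

Also $|\tilde h'|\le|h'|+C|h\theta''/\theta'|$. Integrating in $v$ and using (A2), we obtain

$$\iint\|\bar\partial F\|\,du\,dv\le C\int_{|\theta'|\ge\kappa}\Big(\frac{|h|+|h'|}{|\theta'|}+\frac{|\theta''|}{\theta'^2}\Big)du\le\frac C\kappa.$$

By (13) and the Cauchy–Pompeiu formula, $E=I+O(R^{-1/3})$ on and outside $\Gamma$. There $F=I$, so (17) follows.

The $(1,2)$ entry of $DBD^{-1}$ is the constant $e^{i\phi}$. Taking Laurent coefficients on $\Gamma$ gives $b_0=e^{i\phi}+O(R^{-1/3})$ and $b_1,b_2,b_3=O(R^{-1/3})$. With (15), this proves P3.

### 4.4. Sharpness of the rate

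We compute the wave momentum on a short segment across a caustic.

Let $\Theta=\operatorname{tr}(BM^{-1}\partial_kM)$, and let $\Theta_2$ be its $k^{-2}$ coefficient. By (14),

$$\Theta_X=\operatorname{tr}\big[L\,\partial_k(M_XM^{-1})\big]=i\operatorname{tr}\big[L(\partial_kL-\sigma_3)\big]=2i(k-L_{11}).$$

Thus $\partial_X\Theta_2=-iJ$. On the other hand,

$$\operatorname{tr}(BD^{-1}\partial_kD)=-2(k^2+1)\,\partial_k\mathcal Cg-2k\,\mathcal Cg.$$

So (17) and Cauchy's estimates give

$$\Theta_2=\frac i\pi\int(2u^2+1)\,g\,du+O(R^{-1/3}).$$

For large $|T|$, $Q$ does not vanish and $\partial_X\arg Q=J/|Q|^2$. The phase $\phi$ is continuous by dominated convergence, so $\arg Q=\phi+O(|T|^{-1/3})$ on a continuous branch. Combining these facts, for fixed $Y$ and $T$,

$$\int_{X_0}^{X_1}J\,(1-|Q|^{-2})\,dX=-\frac2\pi\Big[\int\operatorname{sgn}(p)\,\lambda\ln\cosh h\,du\Big]_{X_0}^{X_1}+O(|T|^{-1/3}). \tag{18}$$

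The error is uniform in $X_0,X_1,Y$.

Choose $u_0$ with $h(u_0)\ne0$ and $2u_0^2\ne1$, and put $u_1=2u_0/(2u_0^2-1)$. Admissibility gives $u_0\ne0$ and $u_1\ne u_0$. By (10) we can choose $X_0$ and $Y$ so that, at $X_1=X_0+12Tz$,

$$p=-12T\big[(u-u_0)^2(u-u_1)-zu\big].$$

Take $z$ small, with the sign of $u_0(u_0-u_1)$. The double root splits into two real roots whose distance is of order $|z|^{1/2}$, and $p$ changes sign between them. The simple root moves only by $O(|z|)$. The bracket in (18) therefore has modulus at least $c|z|^{1/2}$.

Set $|z|=\Lambda|T|^{-2/3}$, with $\Lambda$ fixed and large. The right side of (18) then has modulus at least $|T|^{-1/3}$. The segment has length $12\Lambda|T|^{1/3}$, and $|J|\le C|T|^{-1/3}$ by P3. So the left side has modulus at most $C\Lambda\sup_{X,Y}\big||Q|-1\big|$. This proves P4.

## 5. Concluding remarks

1) The unforced KMN equation has RWs localized in $x$, $y$ and $t$ on every plane wave, including the modulationally unstable ones.

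2) The adjustable height, inclination and duration of the driven model (3), and its holes, are all retained. The relative height is exactly $1+\frac1\pi\int h$ for $h\ge0$.

3) The series, the height formula and the decay estimate hold for admissible spectral functions of any size.

4) The solutions are given by a series, and they decay more slowly than (3). They also leave a direction-dependent phase shift. This shift can be made arbitrarily small, but by (9) and (10) it is nonzero along the $Y$ axis.

5) When $\mathcal S\mathcal T$ is very large, the inclination in Sect. 3.3 is carried by a fine ripple on a broader crest.

6) All these solutions obey the NLS constraint in (7), and no integrability of (1) beyond that class is used. Their stability, and the existence of unforced RWs with no phase shift, are not settled here.

## Appendix: Estimates for the phase

**(A1)** We use the standard sublevel estimate [20]. If a real function satisfies $|f^{(j)}|\ge m>0$ on an interval, then the subset where $|f|\le\epsilon$ has measure at most $C_j(\epsilon/m)^{1/j}$.

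**(A2)** For $R>0$, the function $\lambda^3\theta''=(1+u^2)p'-up$ is a nonzero polynomial of degree at most four. Hence $\theta'$ has at most five intervals of monotonicity, and the set $|\theta'|\ge\kappa$ consists of at most ten intervals. Using $\theta'$ as the integration variable gives

$$\int_{|\theta'|\ge\kappa}\frac{|\theta''|}{\theta'^2}\,du\le\frac{10}\kappa.$$

**(A3)** In (10) the coefficient of $u^2$ is twice the constant term. A triple root $u_0$ must therefore satisfy $3u_0=2u_0^3$, which is impossible on the support of an admissible $h$. By compactness and homogeneity, $|p|+|p'|+|p''|\ge cR$ on this support.

Let $\kappa=R^{1/3}$ with $R$ large. A point of the support with $|\theta'|\le2\kappa$ has $|p|\le C\kappa$. It therefore lies in $\{|p'|\ge cR/3\}$ or in $\{|p''|\ge cR/3\}$, and each of these sets consists of at most three intervals. By (A1),

$$\big|\{u\in\operatorname{supp}h:\ |\theta'|\le2\kappa\}\big|\le C(\kappa/R)^{1/2}=CR^{-1/3}.$$
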